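\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The area of the maximal invariant set for rational and semirational parabolic torus maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the torus maps obtained by reducing a real parabolic matrix modulo one. For every matrix with rational entries we determine the area of the maximal invariant set exactly, as a finite sum of explicit series produced by a finite computation. Previously only bounds were known in general. When just the eigendirection is rational, we prove that the area is still positive, that the set is polygonal over an open dense family of invariant circles, and that the length of its sections there is quantized. The case of an irrational eigendirection is not settled.
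\end{abstract}

\section{Introduction}

Let $X=[0,1)^2$ and let $f:X\to X$ be given by
\begin{equation}\label{map}
\begin{array}{l}
x'=(1+A)x+\frac{A}{\alpha}\,y \pmod 1,\\[2pt]
y'=-\alpha Ax+(1-A)y \pmod 1,
\end{array}
\end{equation}
with $A,\alpha\ne0$. The map preserves area locally, but folding the image back into $X$ usually creates overlaps. The long-term dynamics takes place on the maximal invariant set
$$X^+=\bigcap_{n\ge0}f^n(X),$$
and we are interested in its Lebesgue measure $\ell(X^+)$. The map is called \emph{semirational} if $\alpha=r/s$ is rational, and \emph{rational} if in addition $A=p/q$ is rational.

Ashwin, Fu, Nishikawa and \.Zyczkowski \cite{AFNZ} proved for rational maps that
\begin{equation}\label{old}
\frac1{qrs}\le\ell(X^+)\le1-\frac{K-1}{qrs},
\end{equation}
where $K$ is the number of preimages on some open set. They found the exact area in special cases, one of them from a numerically observed pattern, and noted that they had no general method. Positivity for all semirational maps was conjectured in \cite{ZN} and in \cite{AFNZ}.

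That positivity is stated in \cite[Proposition 4]{FA}, but the argument there is incomplete. It infers from local preservation of length that $X^+$ meets an invariant circle in a segment, and then moves the segment continuously to nearby circles. On each circle $f$ is an interval translation map, and such a map can have a Cantor attractor \cite{BK}. So both steps need proof.

Interval translation maps whose attractor is reached in finitely many steps are said to be of finite type. They have full measure among maps of three intervals \cite{Vo}. For any number of intervals they contain an open dense set, by work of Drach, Staresinic and van Strien \cite{DSS1,DSS2}. These results concern the whole parameter space, whereas a semirational map supplies a single line in it.

\subsection{Summary of main results}

Section~\ref{secred} recalls the reduction of \cite{AFNZ} to a family of circle maps.

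Section~\ref{secrat} replaces (\ref{old}) by an equality. Theorem~\ref{thmrat} shows that for every rational map
$$\ell(X^+)=\sum_{i=1}^t\frac{n_i}{q|r|s}\sum_{k_1,\dots,k_{d_i}\ge0}\frac1{F_i(k)\,G_i(k)},$$
where the integers $n_i$ and the integer polynomials $F_i,G_i$ are found by a finite computation. As an example we prove the value that \cite{AFNZ} obtained from numerical observation for $A=\alpha=\frac12$. The proof uses the minimal rank of an automaton on a Sturmian language, a notion that appears in \cite{BDPRR}. Finite automata that read the directive sequence of a Sturmian word are used for decision problems in \cite{BH,BKV}.

Section~\ref{secsemi} removes the rationality of $A$. Theorem~\ref{thmsemi} shows that for irrational $A$ the set $X^+$ is polygonal over an open dense set of invariant circles, with sections of locally constant length in $\frac Ar\Z+s\Z$. Hence $\ell(X^+)>0$ for every semirational map. Near any irrational $A$ the lower bound in (\ref{old}) can be replaced by one independent of $q$. One-sided orbits and matching are used much as in \cite{DSS2}. The new step is a closing lemma that moves only the circle, proved in the Appendix.

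Section~\ref{secnon} treats a nonlinear example, and Section~\ref{secdis} lists what remains open.

\section{Reduction to maps of the circle}\label{secred}

Let $\alpha=r/s$ in lowest terms with $s\ge1$, and put $\delta=A/r$ and $C=\R/s\Z$. The formulas $x=\{\theta\}$, $y=\{(b-r\theta)/s\}$ identify $X$ with $C\times[0,1)$, and $dx\,dy=d\theta\,db/s$. We have $rx+sy=b+j$, where
$$j=-r\fl{\theta}-s\fl{(b-r\theta)/s}\in\Z.$$
The linear part of $f$ adds $\delta(rx+sy)(1,-\alpha)$ to $(x,y)$. So $f$ preserves $b$ and acts on $C$ by
\begin{equation}\label{T}
T_b(\theta)=\theta+\delta(b+j).
\end{equation}

For $0<b<1$ the discontinuities are the integers and the points $(b-sk)/r$, $k\in\Z$. They are distinct affine functions of $b$, with rational coefficients and slope $0$ or $1/r$. Their cyclic order and the values of $j$ between them do not depend on $b$. We make $T_b$ right-continuous, which changes $X^+$ by a null set. With $\Omega_b=\bigcap_nT_b^n(C)$,
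\begin{equation}\label{fub}
\ell(X^+)=\frac1s\int_0^1|\Omega_b|\,db.
\end{equation}

Arcs are closed on the left and open on the right. A \emph{block} of a piecewise translation $S$ is a nonempty finite union of arcs $Y$ with $S(Y)=Y$. Comparing lengths shows that $S$ is a bijection of $Y$. Thus $T_b$ has finite type when some $T_b^n(C)$ is a block. The following lemma sharpens the rotation factor argument of \cite{AFNZ}.

\begin{lemma}\label{lattice}
Let $S$ be a piecewise translation of an arc or circle $I$ whose length is a multiple of $\lambda$, with all translations in $c+\lambda\Z$. Then $S^n(I)$ is a block for large $n$. If $c/\lambda$ is irrational, this block meets all classes modulo $\lambda$ in the same number of points.
\end{lemma}

\begin{proof}
If $c/\lambda$ is rational, orbits lie in sets of bounded size, so $S^n(I)$ is eventually the set of periodic points. Otherwise let $\nu_n(u)\ge1$ count the points of $S^n(I)$ in $u+\lambda\Z$. These are right-continuous step functions, with $\nu_{n+1}\le\nu_n$ and $\nu_{n+1}(u+c)\le\nu_n(u)$. The least value taken by any $\nu_n$ is taken on an arc. Finitely many forward translates of that arc by $c$ cover $\R/\lambda\Z$. So $\nu_n$ equals this least value everywhere for all large $n$.
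\end{proof}

\section{Rational parabolic maps}\label{secrat}

Let $A=p/q$ with $q\ge1$, and put $N=q|r|s$. In the coordinate $\xi=q|r|\theta\in\R/N\Z$ the map is $\xi\mapsto\xi+p'(b+j)$. Its discontinuities lie in $\Z\cup(q'b+\Z)$, where $(p',q')=\operatorname{sgn}(r)(p,q)$. For irrational $b$, Lemma~\ref{lattice} shows that $\Omega_b$ meets each class modulo one in the same number $\hat N(b)$ of points. So
\begin{equation}\label{int}
\ell(X^+)=\frac1N\int_0^1\hat N(b)\,db,\qquad 1\le\hat N(b)\le N.
\end{equation}

\subsection{Words and ranks}

Write $\xi=i+u$ with $i\in\Z/N\Z$ and $0\le u<1$. The fibre over $u$ is sent to the fibre over $\{u+p'b\}$ by
\begin{equation}\label{fibre}
i\mapsto i+\fl{u+p'b}+p'j.
\end{equation}
Here $j$ is determined by $i$ and $\fl{u-q'b}$, through a rule that does not involve $b$. If $p'<0$ we replace $b$ by $1-b$. This changes the signs of $p'$ and $q'$ inside the two integer parts, up to additive constants, and does not affect (\ref{int}). So we may assume that the base rotates by $|p|b$.

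The \emph{mechanical word} of slope $b$ through $u$ has letters
$$w_k=\fl{u+(k+1)b}-\fl{u+kb}\in\{0,1\}.$$
Both integer parts above are signed sums of letters of the window $w_{-h}\cdots w_{h-1}$, where $h=\max(|p|,q)$. So every word of length $2h$ defines a map (\ref{fibre}) of $\Z/N\Z$. One step of the dynamics shifts the mechanical word by $|p|$ places.

We define an automaton, depending only on $A$ and $\alpha$, with state set
$$\Z/N\Z\times\Z/|p|\Z\times\{0,1\}^{2h}.$$
The three coordinates are a position, a counter and a register. On reading a letter, the automaton appends it to the register, drops the oldest letter and adds one to the counter. If the counter is then zero, it applies to the position the map (\ref{fibre}) defined by the register. Let $[v]$ be the map of states induced by a word $v$, and let $\rho(v)$ be the size of its image. Let ${\cal L}(b)$ be the set of finite factors of mechanical words of slope $b$.

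\begin{lemma}\label{rank}
For irrational $b$ there is $m$ such that $\rho(v)=|p|\hat N(b)$ whenever $|v|>m$ and all factors of $v$ of length $m+1$ belong to ${\cal L}(b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lattice} there is $n$ such that any composition of at least $n$ consecutive fibre maps has image of size $\hat N(b)$. Put $m=2h+(n+1)|p|$.

First let $v\in{\cal L}(b)$ with $|v|\ge m$. Reading $v$ determines the register and permutes the counter values. Fix the initial counter. The last $n$ maps applied to the position are consecutive fibre maps, so at most $\hat N(b)$ final positions occur. If the register starts with the $2h$ letters preceding $v$ in a mechanical word, then all the maps applied are consecutive fibre maps, so $\hat N(b)$ positions do occur. Hence $\rho(v)=|p|\hat N(b)$.

Now let $v=v_1v_2\cdots$ be as in the statement. We claim that $[v_1\cdots v_k]$ and $[v_{k-m+1}\cdots v_k]$ have the same image for $k\ge m$. If this holds for $k$, then $[v_1\cdots v_{k+1}]$ has the image of $[v_{k-m+1}\cdots v_{k+1}]$. That image is contained in the image of $[v_{k-m+2}\cdots v_{k+1}]$ and has the same size. The claim follows by induction, and it proves the lemma.
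\end{proof}

The Christoffel tree has the pair of words $(0,1)$ as its root. The children of $(U,V)$ are $(U,UV)$ and $(UV,V)$, reached by edges labelled $L$ and $R$. The slope of a word is its proportion of ones. We use the following standard facts \cite{BLRS}.
\begin{itemize}
\item The slopes of $U$ and $V$ bound an open interval $I(U,V)$ of length $1/(|U||V|)$, which the two children split at the slope of $UV$.
\item Repeating $U$, $V$ or $UV$ periodically gives a mechanical word of the corresponding slope.
\item Irrational $b\in(0,1)$ correspond to the infinite paths containing both labels infinitely often. Along such a path $|U|,|V|\to\infty$ and $I(U,V)$ shrinks to $b$.
\end{itemize}
The words of length $m+1$ in ${\cal L}(b)$ are determined by the cyclic order of $0,-b,\dots,-(m+1)b$ modulo one. They are therefore the same for all slopes near a given irrational.

Call $(U,V)$ \emph{settled} if $U$, $V$, $UU$, $UV$, $VU$ and $VV$ all have the same value of $\rho$.

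\begin{lemma}\label{settled}
The path of every irrational $b$ contains a settled pair. If $(U,V)$ is settled, then $\hat N(b)=\rho(U)/|p|$ for all irrational $b\in I(U,V)$.
\end{lemma}

\begin{proof}
Far along the path of $b$, the six words are long factors of mechanical words with slopes close to $b$. By Lemma~\ref{rank} they all have $\rho=|p|\hat N(b)$.

If $(U,V)$ is settled, each of $[U]$ and $[V]$ is injective on the image of either. So every product of copies of $U$ and $V$ has $\rho=\rho(U)$. The words further down the path of any $b\in I(U,V)$ are such products, and the first paragraph applies to them.
\end{proof}

This leads to the main result on rational maps.

\begin{theorem}\label{thmrat}
Let $A=p/q$, $\alpha=r/s$ and $N=q|r|s$. Let $\cal S$ be the set of settled pairs with no settled ancestor. Then
\begin{equation}\label{exact}
\ell(X^+)=\frac1{N|p|}\sum_{(U,V)\in\cal S}\frac{\rho(U)}{|U||V|}.
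\end{equation}
Moreover, a finite computation rewrites this as
\begin{equation}\label{series}
\ell(X^+)=\sum_{i=1}^t\frac{n_i}N\sum_{k_1,\dots,k_{d_i}\ge0}\frac1{F_i(k)\,G_i(k)}.
\end{equation}
Here $1\le n_i\le N$ are integers, and $F_i,G_i$ are polynomials with nonnegative integer coefficients, of degree at most one in each variable.
\end{theorem}

\begin{proof}
By Lemma~\ref{settled}, the intervals $I(U,V)$ with $(U,V)\in\cal S$ are disjoint and contain every irrational in $(0,1)$. So (\ref{exact}) follows from (\ref{int}).

The pair of maps $([U],[V])$ takes finitely many values. It determines whether $(U,V)$ is settled, and it determines the pairs of maps of both children. Starting at the root and stopping at settled pairs, we therefore obtain a finite labelled graph. The elements of $\cal S$ correspond to the walks from the root to a settled vertex.

No closed walk in this graph contains both labels. Otherwise, repeating it would give the path of an irrational number with no settled pair, contrary to Lemma~\ref{settled}. Hence all edges within a strongly connected component carry the same label. A vertex has at most one outgoing edge of each label, so every component that contains an edge is a single cycle.

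It follows that the walks to settled vertices form finitely many disjoint families
$$w_0x_1^{k_1}w_1\cdots x_d^{k_d}w_d,\qquad k_1,\dots,k_d\ge0,$$
where each $x_a$ is a power of $L$ or of $R$. The final vertex, and so $\rho(U)/|p|$, is constant on each family. The edges $L$ and $R$ multiply the row vector $(|U|,|V|)$ by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
Powers of these matrices are affine in the exponent. So on each family $|U|$ and $|V|$ are polynomials of the stated form.
\end{proof}

A partial sum of (\ref{exact}) has error at most the length that its intervals leave uncovered, so the area can be computed to any prescribed accuracy. When the series are simple they can also be summed.

\begin{corollary}\label{cor1}
If every $d_i\le1$, then $\ell(X^+)$ is a rational number plus a linear combination, with algebraic coefficients, of logarithms of algebraic numbers. In particular it is rational or transcendental.
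\end{corollary}

\begin{proof}
If $d_i=1$, both $F_i$ and $G_i$ have degree one, since the series converges. They are not proportional, because the vectors $(F_i(k),G_i(k))$ are primitive and distinct. So the series is a rational multiple of a difference of two values of the digamma function at positive rationals. Gauss's formula for these values gives the stated form. By Baker's theorem \cite{Ba}, such a combination of logarithms is zero or transcendental.
\end{proof}

\subsection{Example}

Let $A=\alpha=\frac12$. Then $N=4$ and $\xi\mapsto\xi+b+j$, with $j=0,2,1$ on $[0,2b)$, $[2b,2)$, $[2,4)$ respectively. It is quickest to compose the fibre maps directly. We write a fibre map as its list of values at $0,1,2,3$.

Suppose $b<\frac12$. When $u<b$ the map is $(0,3,3,0)$, and the next map is the same up to an added constant. Their composition is constant, so $\hat N=1$.

Suppose $b=1-c>\frac12$, so that $u$ decreases by $c$ at each step. The fibre map is $g=(1,0,0,1)$ for $u\ge1-2c$ and $a=(1,2,0,1)$ otherwise, except that one is subtracted from all values when $u<c$. A sweep of $u$ across $[0,1)$ takes $K\in\{k,k+1\}$ steps, where $k=\fl{1/c}$, and both values occur.

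If $k=2$, the maps $g$, $g-1$, $g$ occur in succession and give a constant, so $\hat N=1$. If $k\ge3$, a sweep applies $g$ twice, then $a$ exactly $K-3$ times, then $a-1$. The image of $g^2$ is $\{0,1\}$. The rest of the sweep, followed by the next $g^2$, sends $i\in\{0,1\}$ to $i+K\bmod3$ and then sends $2$ to $0$. This is injective unless $K\equiv2\pmod 3$. So $\hat N=2$ if $3$ divides $k$, and $\hat N=1$ otherwise. Therefore
$$\ell(X^+)=\frac14+\frac14\sum_{n\ge1}\Big(\frac1{3n}-\frac1{3n+1}\Big)=\frac12-\frac{\sqrt3\,\pi}{72}-\frac{\ln3}8 .$$
This proves the value given in \cite{AFNZ}. By Baker's theorem it is transcendental.

\section{Semirational parabolic maps}\label{secsemi}

Now let $A$ be irrational. Each $x\in C$ has two \emph{sides} $x^-$ and $x^+$, on which $T=T_b$ acts by one-sided limits. A side lies in $Y$ if a short arc on that side does. The map permutes the sides lying in a block. The \emph{itinerary} of an orbit is the sequence of continuity arcs it visits. Call $b$ \emph{generic} if it lies outside the field $\Q(A)$.

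\begin{lemma}\label{arith}
If $b$ is rational or generic, the orbits of sides of different discontinuities have no point in common. If $b$ is generic, there are no periodic points, and $T^n(\beta^-)$ and $T^l(\beta^+)$ can be at the same point only if $n=l$.
\end{lemma}

\begin{proof}
A common point of the orbits of $\beta$ and $\beta'$, at times $n$ and $l$, gives
$$\beta-\beta'+\delta\big((n-l)b+J\big)\in s\Z$$
with $J\in\Z$. If $b$ is rational then so is $\beta-\beta'$, and irrationality of $\delta$ forces $\beta=\beta'$. If $b$ is generic, the coefficient of $b$ must vanish, so $(n-l)\delta\in\{0,\pm1/r\}$. Then $n=l$ and $\beta-\beta'$ is a rational constant, so again $\beta=\beta'$. A periodic point would give $\delta(nb+J)\in s\Z$ with $n\ge1$, which is impossible for generic $b$.
\end{proof}

A discontinuity $\beta$ is \emph{matched} if, for some $n\ge1$, the sides $T^n(\beta^-)$ and $T^n(\beta^+)$ are at the same point and neither orbit meets a discontinuity at times $1,\dots,n-1$. The two sums of $j$ are then equal, because $\delta$ is irrational. So matching persists under small changes of $b$ and $A$.

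\begin{lemma}\label{block}
Let $b$ be rational or generic, and let $Y$ be a block without periodic points.
\begin{itemize}
\item[(a)] If a side of a discontinuity lies in $Y$, its orbit meets no discontinuity at positive times. Each endpoint of $Y$ lies on such an orbit at a positive time, called its \emph{age}. In particular, no endpoint is a discontinuity.
\item[(b)] If $\beta\in Y$, $i\ge1$ and $T^i(\beta^\mp)$ is interior to $Y$, then it is at the same point as $T^l(\beta^\pm)$ for some $l\ge1$.
\item[(c)] If all discontinuities in $Y$ are matched, then $Y$ continues to a block for all nearby $A$ and $b$. Its endpoints are affine in $b$, and its length is $I_1\delta+I_2s$ for fixed integers $I_1,I_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{arith} the orbit could only return to its own discontinuity, and it would then be periodic. The preimage in $Y$ of a side at an endpoint is at a discontinuity or at another endpoint. There are finitely many endpoints and no cycles, so the backward orbit reaches a discontinuity.

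(b) Let $T^i(\beta^-)=y^-$, and follow $y^+$ backwards in $Y$. Suppose it never reaches a discontinuity. After some $l>i$ steps it is at an interior point $z$, and $z^-$ follows $z^+$ forwards to $y^-$. Injectivity gives $T^{l-i}(z^-)=\beta^-$, so the backward orbit passes through $\beta$, a contradiction. Hence it reaches a discontinuity, which is $\beta$ by Lemma~\ref{arith}. The other sign is symmetric.

(c) Let $n_\beta$ be the least matching time. Mark the points $T^i(\beta^\pm)$ for $\beta\in Y$ and $1\le i\le n_\beta$. They are distinct apart from the coincidences at $i=n_\beta$, since any other coincidence would contradict Lemma~\ref{arith} or produce a periodic orbit. By (a) and (b), those with $i<n_\beta$ are exactly the endpoints of $Y$.

Thus the continuity arcs of $Y$, and their images, end at marked points or discontinuities. A small perturbation preserves the order and the coincidences of these points, so the images still tile the perturbed set. Modulo $s$, its length is
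$$\sum_\beta\sum_{1\le i<n_\beta}\big(T^i(\beta^-)-T^i(\beta^+)\big),$$
a fixed integer multiple of $\delta$. Continuity fixes the multiple of $s$.
\end{proof}

\begin{lemma}\label{entry}
Let $b_1$ be generic, $\sigma>0$ and $n_0\ge0$. There is $n$ such that the following holds for all $b$ near $b_1$. If $T_b^{n_0}$ maps the $\sigma$-neighbourhood $W$ of the discontinuities into a block $Y$, then $T_b^n(C)=Y$.
\end{lemma}

\begin{proof}
Consider an orbit $(x_i)$ while it avoids $W$. Within a number of steps depending only on $\sigma$, it has two points with $x_{i+k}=x_i+d$ and $|d|<\sigma$. These two points have the same itinerary for $k$ steps. Inductively $x_{i+lk}=x_i+ld$ for as long as $W$ is avoided. The number $d$ is one of finitely many values $\delta(kb+J)$ modulo $s$, all bounded away from zero near $b_1$. So every orbit enters $W$ in bounded time.
\end{proof}

We use two published results.
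\begin{itemize}
\item An interval translation map whose endpoints and translations span a $\Q$-vector space of dimension at most two has finite type \cite{BK}.
\item A minimal interval exchange whose lengths span such a space is uniquely ergodic \cite{Bo}.
\end{itemize}
At a rational $b_0$ all the data lie in $\Q+\Q\delta$, so $\Omega_{b_0}$ is a block. Like any interval exchange, it splits into periodic points of bounded period and finitely many \emph{minimal blocks}, in which all orbits are dense \cite[\S14.5]{KH}. The next two lemmas deal with these two parts.

\begin{lemma}\label{closing}
Let $b_0$ be rational and let $\beta$ be a discontinuity in a minimal block. Then $\beta$ is matched for some $b$ arbitrarily close to $b_0$.
\end{lemma}

The proof is in the Appendix.

\begin{lemma}\label{drift}
Let $b_0$ be rational, and suppose that all discontinuities in minimal blocks are matched. Then $T_b$ has finite type for generic $b=b_0+\eps/\delta$ with $\eps>0$ small.
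\end{lemma}

\begin{proof}
Passing from $b_0$ to $b$ adds $\eps$ to every translation and moves the discontinuities by $O(\eps)$. The minimal blocks persist by Lemma~\ref{block}(c).

Let $\cal P$ be the set of discontinuities $\beta$ such that $\beta^-$ is periodic at $b_0$, with period $m_\beta$. Let $B_\beta$ be the maximal arc ending at $\beta$ that has this itinerary. Every periodic side has an iterate in some $B_\beta$: slide it to the right until its orbit meets a discontinuity.

By Lemma~\ref{arith} the orbit of $\beta^-$ meets a discontinuity only once per period. So at the parameter $b$ the corresponding arc $B_\beta(b)$ ends at $\beta(b)$, and $T_b^{m_\beta}$ translates it by $m_\beta\eps$. Each of its points therefore drifts, by a multiple of $\eps$, into
$$E_\beta=[\beta(b),\beta(b)+m_\beta\eps).$$

Fix $K\ge1$ larger than every $m_\beta$. Take any discontinuity and an arc of length $K\eps$ adjacent to it on one side. We claim that one iterate of $T_b$ translates this arc into a block or into some $B_{\beta'}(b)$.
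\begin{itemize}
\item Suppose the side is not periodic at $b_0$. Its orbit meets no further discontinuity, so it reaches the interior of a minimal block or of some $B_{\beta'}$. The arc follows it.
\item If it is a periodic left side, the arc already lies in some $B_{\beta'}(b)$.
\item If it is a periodic right side, the arc moves away from the discontinuity at each period. So it keeps the periodic itinerary, and an iterate lies in some $B_{\beta'}(b)$.
\end{itemize}

In particular each $E_\beta$ is carried either into a block or into a single $E_{\beta'}$. In the second case all the translations involved are congruent modulo $\eps$. Following these transitions, we reach a block or a cycle. Around a cycle we obtain a piecewise translation of some $E_\beta$ into itself, to which Lemma~\ref{lattice} applies with $\lambda=\eps$. The $T_b$-orbit of the resulting block is a block of $T_b$.

So a neighbourhood of the discontinuities enters a block in bounded time, and Lemma~\ref{entry} applies.
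\end{proof}

\begin{theorem}\label{thmsemi}
Let $\alpha=r/s$ and let $A$ be irrational. An open dense subset of $(0,1)$ is covered by open intervals on each of which:
\begin{itemize}
\item[(i)] $\Omega_b=T_b^n(C)$ for a fixed $n$;
\item[(ii)] $\Omega_b$ is a finite union of arcs whose endpoints are affine in $b$;
\item[(iii)] $|\Omega_b|$ is a positive constant belonging to $\frac Ar\Z+s\Z$.
\end{itemize}
Up to a null set, the part of $X^+$ over such an interval is a finite union of polygons.
\end{theorem}

\begin{proof}
In any open interval choose a parameter with the greatest number of matched discontinuities. Matching is an open condition, so the set of matched discontinuities is constant on a smaller interval. Take a rational $b_0$ in it. By Lemma~\ref{closing}, all discontinuities in minimal blocks are matched at $b_0$. Lemma~\ref{drift} then gives a generic $b_1$ nearby for which $Y=\Omega_{b_1}$ is a block.

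There are no periodic points at $b_1$. So each side of each discontinuity meets no further discontinuity and eventually reaches the interior of $Y$. By Lemmas~\ref{block}(b) and~\ref{arith}, all discontinuities in $Y$ are matched. Hence $Y$ continues to a block $Y_b$ as in Lemma~\ref{block}(c). For all $b$ near $b_1$, a fixed iterate sends a fixed neighbourhood of the discontinuities into $Y_b$. By Lemma~\ref{entry}, $T_b^n(C)=Y_b$ for a fixed $n$.
\end{proof}

\begin{corollary}\label{cor2}
Every semirational map has $\ell(X^+)>0$. For each rational $\alpha$ and irrational $A_0$ there is $c>0$ such that $\ell(X^+)\ge c$ for all $A$ near $A_0$.
\end{corollary}

\begin{proof}
For rational $A$ use (\ref{int}). For irrational $A_0$, the block $Y$ in the last proof persists on a neighbourhood of $(A_0,b_1)$ by Lemma~\ref{block}(c). Now apply (\ref{fub}).
\end{proof}

\subsection{Example}

Let $\alpha=1$ and $0<A\le\frac12$. Then $T_b$ adds $Ab$ on $[0,b)$ and $A(b+1)$ on $[b,1)$. For $\frac{1-A}{1+A}<b<\frac1{1+A}$, the arc $[b+A(b+1)-1,\;b+Ab)$ is a block of length $1-A$. Hence
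$$\ell(X^+)\ge\frac{A(1-A)}{1+A},$$
whereas (\ref{old}) gives only $1/q$.

\section{A nonlinear parabolic map}\label{secnon}

In \cite{AFNZ} there is numerical evidence of positive area for the map that adds $e^{y-x}-1$ to both coordinates modulo one. A single family of blocks confirms this.

The circle $x-y\equiv b$ is invariant. Let $0<b<1-\ln2$. On this circle the map adds $c=e^{1-b}-2>0$ to $x\in[0,b)$, and subtracts $d=1-e^{-b}$ from $x\in[b,1)$. Since $0<d<b$ and $b+c<1$, the arc $[b-d,b+c)$ is a block. Therefore
$$\ell(X^+)\ge\int_0^{1-\ln2}(c+d)\,db=e+\frac2e+\ln2-4>0.14.$$

\section{Discussion}\label{secdis}

The area of $X^+$ is now determined for all rational maps, and it can vanish only when $\alpha$ is irrational. Both arguments depend on the invariant circles, and they give no information in that remaining case.

Some questions also remain for rational $\alpha$. We have no closed form for the series in (\ref{series}) with $d_i\ge2$. We have not shown that the open set in Theorem~\ref{thmsemi} has full measure, which would give an exact series for irrational $A$ as well. Finally, the constant in Corollary~\ref{cor2} is not explicit.

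\section*{Appendix: Proof of Lemma~\ref{closing}}

Let $Y$ be the minimal block containing $\beta$. By Lemma~\ref{block}(b), at $b_0$ the sides $T^{n^-}(\beta^-)$ and $T^{n^+}(\beta^+)$ are at the same point for some $n^\pm\ge1$. If $\mu=n^--n^+$ is zero, then $\beta$ is already matched. So assume $\mu\ne0$.

Let $\eta$ be $|\delta|$ divided by the denominator of $b_0$, and write $b=b_0+\eps/\delta$. We lift orbits to $\R$ by (\ref{T}). Each step then has displacement in $\eps+\eta\Z$. The discontinuities move by at most $|\eps/A|$.

\medskip\noindent\emph{Step 1: a trapping set.}
Let $Y_\eps$ be obtained from $Y$ by moving each endpoint of age $a$ outwards by $a(1+1/|A|)|\eps|$. Consider an end of a continuity arc of $Y$, giving discontinuities age $0$. If it has age $a$, it maps to an interior point or to an endpoint of age $a+1$. Hence $T_b(Y_\eps)\subset Y_\eps$ for small $\eps$.

\medskip\noindent\emph{Step 2: the mean speed.}
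By \cite{Bo}, $T_{b_0}$ is uniquely ergodic on $Y$. So the mean displacement over $H$ steps tends to a limit $v$, uniformly over sides in $Y$. A lifted orbit consists of distinct points of a coset of $\eta\Z$, so $v\ne0$.

For fixed $H$ and small $\eps$, every $T_b$-orbit segment of length $H$ in $Y_\eps$ has the itinerary of a side in $Y$. To see this, let the starting points converge to $x$ as $\eps\to0$. If the $T_{b_0}$-orbit of $x$ avoids the discontinuities for $H$ steps, the claim is clear. If not, Lemma~\ref{block}(a) shows that $x$ is interior to $Y$ and that each side of $x$ meets a discontinuity only once. The itinerary is then eventually that of $x^-$ or $x^+$.

Let $x_i$ be the lifted $T_b$-orbit of $\beta(b)^+$, and put $e_i=x_i-x_0-iv$. Cutting the orbit into segments of length $H$, we find that for each $\kappa>0$ there is $K_\kappa$ with
\begin{equation}\label{speed}
|e_i|\le\kappa i+K_\kappa\qquad\mbox{for all $i\ge0$ and all small $\eps$.}
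\end{equation}

\medskip\noindent\emph{Step 3: choice of a grid.}
Choose $Q$ such that all differences of discontinuities at $b_0$ lie in $(s/Q)\Z$. The number $\omega=\eta/s$ is irrational; let $m_l/k_l$ be its convergents. Since $k_l$ and $k_{l+1}$ are coprime, there are integers $Q<a\le2Q$ and $0<a'\le Q$ with
$$k=ak_l+a'k_{l+1}\equiv1\pmod Q.$$
Put $m=am_l+a'm_{l+1}$. Then $k\omega-m$ has the sign of $k_l\omega-m_l$, and its size is at most $2Q/k_{l+1}\le6Q^2/k$. So
$$\eps_0=v\Big(1-\frac{k\eta}{ms}\Big)=O(k^{-2}),$$
and by choosing the parity of $l$ we can arrange that $\mu\eps_0>0$. All estimates below are for $k\to\infty$.

Take $\eps=\eps_0$. We have $x_i-x_0=l_i\eta+i\eps_0$ with $l_i\in\Z$. Substituting $i=(x_i-x_0-e_i)/v$ gives
\begin{equation}\label{grid}
x_i-x_0=l_i\,\frac{ms}k+O(|\eps_0e_i|).
\end{equation}
Put $w=s/(4kQ)$. By (\ref{speed}) and (\ref{grid}), the points $x_0,\dots,x_k$ are within $o(w)$ of the grid $x_0+(s/k)\Z$, which has $k$ points in $C$. Because $k$ is prime to $Q$, every discontinuity other than $\beta$ is at distance at least $4w-o(w)$ from the grid.

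\medskip\noindent\emph{Step 4: the orbit returns to $\beta$.}
Let $n\le k$ be the first index such that $x_n$ is near the same grid point as an earlier $x_i$. Then $x_1,\dots,x_{n-1}$ are more than $3w$ from all discontinuities. The arcs $[x_l,x_l+w)$ with $l<n$ are disjoint and lie in $Y_{\eps_0}$, and each is translated onto the next.

If $i\ge1$, the images of the arcs with indices $i-1$ and $n-1$ overlap in length $w-o(w)$. But outside a set of length $O(|\eps_0|)=o(w)$, these two arcs lie in $Y$ and $T_b=T_{b_0}+\eps_0$ on them. This contradicts the injectivity of $T_{b_0}$ on $Y$. So $i=0$.

Since $\beta^+$ is not periodic at $b_0$, we have $n\to\infty$. By (\ref{speed}) and (\ref{grid}),
$$x_n\equiv x_0+D\pmod s,\qquad D=o(n|\eps_0|).$$

\medskip\noindent\emph{Step 5: matching.}
Replace $\eps_0$ by $\eps=\eps_0+\Delta$, where $\Delta$ solves $D+n\Delta=-\mu\eps/3$. Then $\Delta=o(|\eps_0|)$, so $\mu\eps>0$. The points $x_1,\dots,x_{n-1}$ and the discontinuities move by $o(w)$, so they remain more than $2w$ apart. Hence
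$$T_b^n(x)=x-\mu\eps/3\qquad\mbox{on }[\beta,\beta+w).$$

A point $x\in[\beta-w,\beta)$ follows $\beta^-$ for $n^-$ steps and arrives at $x_{n^+}+(x-\beta)+\mu\eps$. This is within $2w$ of $x_{n^+}$, so it follows that orbit for $n-n^+$ more steps. Hence
$$T_b^{n+\mu}(x)=x+2\mu\eps/3\qquad\mbox{on }[\beta-w,\beta).$$

So $\beta^+$ returns just to the left of $\beta$, and $\beta^-$ returns just to the right. After $2n+\mu$ steps both are at $\beta+\mu\eps/3$, and neither has met a discontinuity on the way. Thus $\beta$ is matched at $b$, and $b\to b_0$ as $k\to\infty$. \qed

\end{document}
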